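\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\m}{\mathbf m}
\newcommand{\bk}{\mathbf k}
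\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Ran}{\Rr_{\mathrm{an}^*}}
\renewcommand{\phi}{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\dpr{\mathrm{dp\text{-}rk}}
\def\sub{\subseteq}

\title{On the dp-rank of groups interpretable in various valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group interpretable in a $V$-minimal, power bounded $T$-convex or $p$-adically closed field. Halevi, Hasson and Peterzil attached to $G$ a type-definable subgroup $\nu(G)$, built from the sorts $K$, $\bk$, $\Gamma$ and $K/\CO$, and asked whether it has the same dp-rank as $G$. We show that it does exactly when some subset of $G$ of full dp-rank is coded, up to a finite-to-finite correspondence, in the geometric sorts. In particular, the answer is positive for every group interpretable in $\mathrm{ACVF}_{0,0}$, in $\mathrm{RCVF}$ or in a $p$-adically closed field. We also construct a polynomially bounded $T$-convex field in which the answer is negative.
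\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a valued field of characteristic $0$, with valuation ring $\CO$, maximal ideal $\m$, residue field $\bk$ and value group $\Gamma$. Throughout, $\CK$ is a sufficiently saturated structure of one of three kinds: (i) a $V$-minimal expansion of $K$, (ii) a power bounded $T$-convex expansion of $K$, (iii) a pure $p$-adically closed field.

In \cite{HHP}, Halevi, Hasson and Peterzil analyse groups interpretable in $\CK$ through the four \emph{distinguished sorts} $K$, $\bk$, $\Gamma$ and $K/\CO$. A set is \emph{almost strongly internal} to such a sort $D$ if it has a definable finite-to-one map into a power of $D$. For an interpretable set $X$, let $r_D(X)$ be the largest dp-rank of a definable subset of $X$ with this property, and put
\[
r(X)=r_K(X)+r_\bk(X)+r_\Gamma(X)+r_{K/\CO}(X).
\]
The main theorem of \cite{HHP} says that an infinite interpretable group $G$ has $r(G)\ge 1$, and that each $D$ with $r_D(G)>0$ gives a type-definable subgroup $\nu_D$ of dp-rank $r_D(G)$, after dividing by a finite normal subgroup. By the sequel \cite[Theorem 1]{HHP2}, such groups exist in $G$ itself and generate their direct product
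\[
\nu(G)=\nu_K\times\nu_\bk\times\nu_\Gamma\times\nu_{K/\CO}.
\]
Thus $\dpr(\nu(G))=r(G)$. These theorems do not say how much of $G$ is captured by $\nu(G)$, and \cite[Question 9.6]{HHP} asks whether $r(G)=\dpr(G)$. Our main theorem determines when this is so.

\begin{theorem}[Section \ref{S:main}]\label{T:main}
Let $\CK$ be as in (i), (ii) or (iii), and let $G$ be an infinite group interpretable in $\CK$. The following are equivalent.
\begin{enumerate}
\item $\dpr(\nu(G))=\dpr(G)$, that is, $r(G)=\dpr(G)$.
\item Some definable $X\sub G$ with $\dpr(X)=\dpr(G)$ is in definable finite-to-finite correspondence with a subset of a product of distinguished sorts.
\item Some definable $X\sub G$ with $\dpr(X)=\dpr(G)$ is in definable finite-to-finite correspondence with a subset of a product of the geometric sorts of \cite{HHM}.
\end{enumerate}
\end{theorem}

In the pure fields, elimination of imaginaries makes (3) automatic.

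\begin{corollary}\label{C:pure}
Let $\CK$ be a model of $\mathrm{ACVF}_{0,0}$, a model of $\mathrm{RCVF}$, or a $p$-adically closed field. Every infinite group $G$ interpretable in $\CK$ satisfies
\[
\dpr(G)=\dpr(\nu(G))=r_K(G)+r_\bk(G)+r_\Gamma(G)+r_{K/\CO}(G).
\]
\end{corollary}

It was shown in \cite{HHP2} that the equality can fail in setting (i). We show that it can also fail in setting (ii).

\begin{theorem}[Section \ref{S:example}]\label{T:example}
There are a polynomially bounded o-minimal theory $T$ and an abelian group $G$, interpretable in a $T$-convex valued field, with $\dpr(G)=2$ and $\dpr(\nu(G))=1$.
\end{theorem}

So the question now has an answer in each of the three families: no in (i) and (ii), and yes in (iii).

\begin{remark}
In the fields of Corollary \ref{C:pure}, an infinite definable subgroup $H\le G$ has full dp-rank if and only if $\nu(H)=\nu(G)$. The ``only if'' part is in \cite[Theorem 2]{HHP2}. In the same fields, $\dpr(\nu(G))=1$ already forces $G$ to be abelian-by-finite, by \cite[Theorem 1.3]{HHP}.
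\end{remark}

Here is the idea of the proof of Theorem \ref{T:main}. To a point $e$ of the geometric sorts and a model $M$ we attach a solvable linear group $I(e/M)$, its \emph{inertia group}. It consists, roughly, of the changes of basis in the lattices of $e$ which cannot be detected over $M$. Its dimension bounds the part of $\dpr(e/M)$ which is not explained by $K$ and $\bk$. If it is abelian, then its unipotent part and its torus produce subsets of the right ranks in $K/\CO$ and in $\Gamma$.

The group law is used only to find a point with abelian inertia. We consider a product of many generic elements of $G$ and let one factor vary at a time. The resulting inertia groups commute with each other inside a fixed algebraic group, so one of them is abelian-by-finite.

\subsection{Previous work on the rank of $\nu(G)$}
The closest earlier work is \cite{HHP2}. Its counterexample lives in an analytic expansion of $\mathrm{ACVF}_{0,0}$, and is used there to reprove the theorem of Haskell, Hrushovski and Macpherson \cite{HHM2} that the geometric sorts do not code all imaginaries of that expansion. The same paper reports partial positive results in the pure fields, and suggests a connection with elimination of imaginaries, which it leaves open. Theorem \ref{T:main} is a precise form of that connection. Unlike \cite{HHP}, we use the elimination theorems of \cite{HHM,Mel,HMR}, though only to deduce Corollary \ref{C:pure}.

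Several ingredients are classical. In residue characteristic $0$, the inertia group is a binding group in the sense of Zilber and Hrushovski, acting on the spaces $\Lambda/\m\Lambda$ of \cite{HHM}. In the $p$-adic case it is defined by initial forms, as in Gr\"obner theory. Bounding dimension by translation symmetries is in the spirit of Halupczok's stratifications \cite{Hal}, and the commutation argument is a relative of the Eckmann--Hilton argument. Theorem \ref{T:example} rests on a torsion-free abelian group which does not split definably, in contrast with the theorem of Peterzil and Starchenko \cite{PS} for $\Rr_{\mathrm{an}}$.

\subsection{Structure of the paper}
Section \ref{S:background} collects preliminaries and lists the properties required of inertia groups. These groups are constructed in Section \ref{S:padic} for setting (iii), and in Section \ref{S:zero} for settings (i) and (ii). Section \ref{S:main} proves Theorem \ref{T:main} and Corollary \ref{C:pure}. Section \ref{S:example}, which depends only on Section \ref{S:background}, proves Theorem \ref{T:example}.

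\section{Background and preliminaries}\label{S:background}

\subsection{Notation and known results}
We take $\CK$ to be sufficiently saturated and homogeneous. From now on ``definable'' means definable in $\CK^{eq}$ with parameters. Parameter sets are small, a \emph{model} is a small elementary substructure together with its imaginaries, and a tuple is \emph{real} if it lies in a power of $K$. We write $A\bk$ for the union of $A$ with the whole residue field.

The dp-rank is sub-additive, additive on products of definable sets, and invariant under finite-to-finite correspondences. On $K$ and on $\bk$, algebraic closure satisfies exchange and dp-rank equals the associated dimension, written $\dim$.

\begin{fact}\label{F:HHP}
\begin{enumerate}
\item Every infinite definable set has an infinite definable subset which is almost strongly internal to a distinguished sort \cite[\S 7]{HHP}.
\item Distinct distinguished sorts are \emph{foreign}: no infinite subsets of their powers are in definable finite-to-finite correspondence \cite[Proposition 9.3]{HHP}.
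\item Each $r_D$ is invariant under definable finite-to-finite correspondences \cite[Lemmas 2.9, 3.9 and 4.3]{HHP}.
\item If $D$ is $\Gamma$ or $K/\CO$, and no coordinate of $a\in D^n$ is algebraic over $A$ and the other coordinates, then $\dpr(a/A)=n$ \cite[Fact 4.7]{HHP}.
\item For all $a$ and $A$ there is a model $M\supseteq A$ with $\dpr(a/M)=\dpr(a/A)$ \cite[Fact 4.34]{HHP}.
\end{enumerate}
\end{fact}

For a model $M$ and a real tuple $b$, put $M\la b\ra=\acl(Mb)$.

\begin{fact}\label{F:models}
Let $M$ be a model and $b\in K$. Then $M\la b\ra$ is a model. If its value group is larger than that of $M$, then its residue field equals that of $M$.
\end{fact}
\begin{proof}
In settings (ii) and (iii) there are definable Skolem functions for $K$ over $M$. The second statement is trivial in (iii), and is the Wilkie inequality \cite{vdD} in (ii).

In setting (i), $\CK$ is $1$-h-minimal and induces on $\RV$ only the structure of the pure valued field \cite[\S 3]{HK}. By preparation and stable embeddedness \cite[\S 2.6]{CHR}, an element of $\RV$ algebraic over $Mb$ is algebraic over $\rv(M(b))$. So it lies in $\rv(M(b)^{\mathrm{alg}})$, which gives the second statement. Let $M'=\acl(Mb)\cap K$. By the same results, an $M'$-definable subset of $K$ is the preimage of an $\rv(M')$-definable set under $x\mapsto(\rv(x-c))_{c\in C}$, for a finite $C\sub M'$. It is therefore $M'$-definable in the pure valued field, and meets $M'$ if it is non-empty.
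\end{proof}

The next lemma extends \cite[Corollary 9.5]{HHP} to four factors.

\begin{lemma}\label{L:product}
Let $G$ be a definable group and, for each distinguished sort $D$, let $X_D\sub G$ be almost strongly internal to $D$. Then multiplication $\prod_DX_D\to G$ is finite-to-one. In particular, $r(G)\le\dpr(G)$.
\end{lemma}
\begin{proof}
An infinite fibre would contain an infinite set $Z$ almost strongly internal to some $D_0$. For $D\ne D_0$, the projection $Z\to X_D$ has an infinite fibre by foreignness, and we may replace $Z$ by that fibre. After three such steps only one coordinate varies on $Z$. This is impossible, since the product is constant.
\end{proof}

\subsection{The geometric sorts}
The geometric sorts are $K$, the sets of $\CO$-lattices $\Lambda\sub K^n$, and the sets of pairs consisting of a lattice $\Lambda$ and an element of $\Lambda/\m\Lambda$. Every lattice has an upper triangular basis.

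The letter $V$ always denotes a finite product of full groups of invertible upper triangular matrices, embedded block diagonally in some $\mathrm{GL}_n$. For $g\in V(K)$ we identify the lattice $\Lambda=g\CO^n$ with the coset $gV(\CO)$. For $w\in\bk^n$, let $[g,w]$ be the pair consisting of $\Lambda$ and the element of $\Lambda/\m\Lambda$ with coordinates $w$ in the basis $g$. Thus
\[
[gh,w]=[g,\res(h)w]\qquad(h\in V(\CO)).
\]
Let $\CT_V$ be the set of all $[g,w]$, so that $\CT_{V'\times V''}=\CT_{V'}\times\CT_{V''}$. A \emph{geometric set} is a definable subset of some $K^l\times\CT_V$. Every product of geometric sorts embeds definably in a geometric set. So does every product of distinguished sorts: $v(t)$ is coded by the lattice $t\CO$, and $x+\CO$ by the lattice of $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.

\begin{lemma}\label{L:real}
Let $X\sub K^l\times\CT_V$ be definable over a model $M$, and let $(y,\tau)\in X$. Then $\dim(y/M)\le r_K(X)$.
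\end{lemma}
\begin{proof}
The set of $(g,z)\in V(K)\times\CO^n$ with $\tau=[g,\res z]$ is open, so it contains a point $b$ generic over $My$. By additivity, $\dim(y/Mb)=\dim(y/M)$. The set $\{y':(y',\tau)\in X\}$ is $Mb$-definable, contains $y$, and embeds in $X$.
\end{proof}

\subsection{Inertia groups}
In settings (i) and (ii) let $\kappa=\bk$. In setting (iii) let $\kappa=\bF$, a finite extension of $\Qq_p$ with $\bF\prec\CK$, whose elements we name by constants. The next two sections prove the following.

\begin{proposition}\label{P:inertia}
To each model $M$ and each $e=(y,[g,w])\in K^l\times\CT_V$, given with a choice of $g$, one can attach a subgroup $I(e/M)\le V(\kappa)$, definable in $\kappa$, such that:
\begin{enumerate}
\item[(a)] If $M\sub M'$ then $I(e/M')\sub I(e/M)$.
\end{enumerate}
If the factors are divided into two groups, so that $V=V'\times V''$, $e=(e',e'')$ and $g=(g',g'')$, then:
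\begin{enumerate}
\item[(b)] If $e''\in M$ then $I(e/M)\sub V'\times\{1\}$.
\item[(c)] If $e''\in\acl(Me')$ then $I(e/M)\cap(\{1\}\times V'')$ is finite.
\end{enumerate}
If $X$ is an $M$-definable set containing $e$, then:
\begin{enumerate}
\item[(d)] $\dpr(e/M)\le r_K(X)+r_\bk(X)+\dim I(e/M)$.
\item[(e)] If $I(e/M)$ is abelian-by-finite then $\dim I(e/M)\le r_\Gamma(X)+r_{K/\CO}(X)$.
\end{enumerate}
\end{proposition}

\section{Inertia groups in $p$-adically closed fields}\label{S:padic}

\textbf{In this section $\CK$ is $p$-adically closed.} An element is \emph{infinitesimal} if its valuation exceeds every integer. Each element of $\CO[1/p]$ is infinitesimally close to a unique element of $\bF$ \cite[Fact 3.1]{HHP}. This defines a ring homomorphism $\st:\CO[1/p]\to\bF$.

Fix $M$ and $e=(y,[g,w])$. Let $P$ be a non-zero finite tuple of polynomials over $M\la y\ra$ in the matrix entries of $x\in V$. Among all coefficients of the tuple $P(gx)$ choose one, $a$, of least valuation, and put
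\[
\ini_g(P)(x)=\st\big(a^{-1}P(gx)\big),
\]
where $\st$ is applied to the coefficients. This is a non-zero tuple of polynomials over $\bF$, well defined up to a common scalar.

\begin{definition}
$I=I(e/M)$ is the group of $h\in V(\bF)$ such that, for every $P$ as above, $\ini_g(P)(hx)=\chi_P(h)\ini_g(P)(x)$ for some $\chi_P(h)\in\bF^\times$.
\end{definition}

So $I$ is the group of $\bF$-points of an algebraic subgroup $\mathbf I\le V$, and finitely many $P$ suffice to define $\mathbf I$.

\begin{proof}[Proof of Proposition \ref{P:inertia} in setting (iii)]
Clause (a) is clear.

(b) Write $g''=g_0\eta$ with $g_0\in M$ and $\eta\in V''(\CO)$. The tuple $P=(1,g_0^{-1}x'')$ has initial form $(1,\st(\eta)x'')$. An element $(h',h'')$ preserves this up to a scalar only if $h''=1$.

(c) For each $x'\in g'V'(\CO)$, the coset $g''V''(\CO)$ is definable over the model $M\la y,x'\ra$, and so has a point in it. By Skolem functions and compactness, there are finitely many $M\la y\ra$-definable functions $\sigma_i:V'(K)\to V''(K)$ such that for each such $x'$ some $\sigma_i(x')$ lies in $g''V''(\CO)$.

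Let $c$ range over the matrix coordinates of $V''$. The graph of a definable function lies in a hypersurface. So there is a non-zero polynomial $Q_c(x',x'',Z)$ over $M\la y\ra$ which vanishes whenever $Z=c(\sigma_i(x')^{-1}x'')$ for some $i$. View $Q_c$ as the tuple of its coefficients in $Z$, and let $q_c=\ini_g(Q_c)$. Choose $(h',h'')\in V(\CO_\bF)$ such that no $q_c(h',h'',Z)$ is the zero polynomial, and choose $i$ with $\sigma_i(g'h')=g''\eta$, $\eta\in V''(\CO)$.

If $(1,\theta)\in I$, then $Q_c(g'h',g''\theta h'',Z)$ vanishes at $c(\eta^{-1}\theta h'')$. Taking standard parts, $c(\st(\eta)^{-1}\theta h'')$ is a root of $q_c(h',\theta h'',Z)$, hence of $q_c(h',h'',Z)$. This leaves finitely many possibilities for $\theta$.

(d) Let $P_1,\dots,P_j$ define $\mathbf I$. Divide the coefficient vector of $P_i(g_1x)$ by its entry in the position chosen in the definition of $\ini_g(P_i)$. Together these quotients form a rational map $u(g_1)$, defined over $M\la y\ra$. The map $h\mapsto u(gh)$ is given by quotients of polynomials over $\CO$ whose denominators equal $1$ at $h=1$. Its standard part is, in an affine chart, the orbit map of the tuple of lines spanned by the $\ini_g(P_i)$. The differential of this orbit map at $1$ has rank $s=\dim V-\dim I$. Choose $s$ components $u_1,\dots,u_s$ which witness this rank.

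Consider the equations $u_i(gh)=\st(u_i(g))$ for $i\le s$. At $h=1$ they hold up to infinitesimals, and an $s\times s$ Jacobian minor is not infinitesimal. By Hensel's lemma they have a solution $h$ with $\st(h)=1$, and the minor is still non-zero there. So $u_1,\dots,u_s$ have independent differentials at $gh$ and take values in $\bF\sub M$ at that point. Hence $\dim(gh/My)\le\dim V-s=\dim I$. Since $e\in\acl(y,gh)$, Lemma \ref{L:real} gives (d).

(e) The $\bF$-points of the identity component $\mathbf I^0$ are Zariski dense in it, so $\mathbf I^0$ is commutative. Being triangular, it is the product of a vector group and a split torus. Let $\phi:E\to\mathbf I$ be an $\bF$-isomorphism onto one of these two factors, where $E=\mathbb G_a^d$ or $E=\mathbb G_m^d$. Then $E(K)/E(\CO)=D^d$, with $D=K/\CO$ or $D=\Gamma$ respectively. It suffices to show that $r_D(X)\ge d$.

Let $Y$ be the set of $x\in V(K)$ such that $(y,[x,w'])\in X$ for some $w'$. As $\bk$ is finite, $r_D(Y/V(\CO))\le r_D(X)$. By quantifier elimination \cite{PR}, there are $\ell\ge1$ and non-zero polynomials $P_1,\dots,P_j$ over $M\la y\ra$ such that, away from their zeros, membership of $x$ in $Y$ depends only on the classes of the $P_i(x)$ modulo $\ell$-th powers. The group $\phi^{-1}(V(\CO_\bF))$ is compact and open in $E(\bF)$. After replacing $\ell$ by a multiple, the group $\{x:\phi(x)^\ell\in V(\CO)\}$ therefore contains $E(\CO)$ with finite index. This holds in $\bF$, and hence in $K$. So
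\[
\psi:D^d\to V(K)/V(\CO),\qquad xE(\CO)\mapsto g\phi(x)^\ell V(\CO),
\]
is well defined and finite-to-one.

Choose $h_0\in V(\CO_\bF)$ at which no $\ini_g(P_i)$ vanishes. For $h\in I$, the quotient $P_i(gh^\ell h_0)/P_i(gh_0)$ has standard part $\chi_{P_i}(h)^\ell$, so it is an $\ell$-th power. Since $gh_0\in Y$, we get $gh^\ell h_0\in Y$, and so $gh^\ell\in Y$. Thus the definable set $\psi^{-1}(Y/V(\CO))$ contains $(\bF/\CO_\bF)^d$ or $\Zz^d$. This is a product of $d$ infinite sets, so the definable set has dp-rank $d$. Fact \ref{F:HHP}(3) now gives $r_D(X)\ge d$.
\end{proof}

\section{Inertia groups in residue characteristic $0$}\label{S:zero}

\textbf{In this section $\CK$ is $V$-minimal or power bounded $T$-convex, and all parameter sets contain a model.} The field $\bk$ is stably embedded. It is either a pure algebraically closed field or a power bounded o-minimal field (see \cite[\S 2.1]{HHP}). In both cases it eliminates imaginaries and has the descending chain condition on definable subgroups. In particular, for all $a$ and $A$,
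\begin{equation}\label{E:stable}
\tp\big(a/A\cup(\dcl(Aa)\cap\bk)\big)\vdash\tp(a/A\bk).
\end{equation}

\subsection{Frames}
Let $V^1$ be the kernel of $V(\CO)\to V(\bk)$. The \emph{frame} of $g\in V(K)$ is $\bar g=gV^1$. For $\Lambda=gV(\CO)$, the group $V(\bk)$ acts simply transitively on the right on the set $\Fr(\Lambda)=gV(\CO)/V^1$ of frames of $\Lambda$.

\begin{lemma}\label{L:generic}
If $c\in\bk^n$ and $\dim(c/B)=n$, then all points of $\res^{-1}(c)\sub\CO^n$ have the same type over $Bc$.
\end{lemma}
\begin{proof}
A $Bc$-definable subset of $\res^{-1}(c)$ is the trace of a $B$-definable set, as one can substitute $\res(x)$ for $c$. By $C$-minimality or weak o-minimality, a definable subset of $K$ splits only finitely many residue classes. This proves the case $n=1$.

In general write $c=(c_1,c')$. All $x_1\in\res^{-1}(c_1)$ have the same type over $Bc$. If $c'$ lay in a $Bx_1$-definable set $Z(x_1)$ of dimension less than $n-1$, it would lie in the intersection of these sets over all such $x_1$, which is $Bc_1$-definable. Hence $\dim(c'/Bx_1)=n-1$, and induction applies over $Bx_1$.
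\end{proof}

\begin{lemma}\label{L:lattice}
A lattice in $\acl(A\bk)$ lies in $\acl(A)$.
\end{lemma}
\begin{proof}
Call a definable set \emph{thin} if it is the union of a definable family of finite sets $S_c$, indexed by tuples $c$ from $\bk$. Definable subsets and images of thin sets are thin. A thin set is almost strongly internal to $\bk$, by the map sending $s$ to the code of $\{c:s\in S_c\}$. So thin subsets of $\Gamma$ and of $K/\CO$ are finite, by foreignness.

Fixing one matrix entry at a time, starting from the diagonal, gives normal subgroups $V=V_0>V_1>\dots>V_N=1$. The fibres of
\[
V(K)/V_{i+1}(K)V(\CO)\longrightarrow V(K)/V_i(K)V(\CO)
\]
are in definable bijection with $\Gamma$ or $K/\CO$. By induction, thin subsets of $V(K)/V(\CO)$ are finite. Finally, an element of $\acl(A\bk)$ lies in an $A$-definable thin set.
\end{proof}

\begin{lemma}\label{L:frames}
Let $M$ be a model, $g\in V(K)$ and $g'\in V'(K)$. If the lattice $\Lambda'=g'V'(\CO)$ lies in $\acl(M\bar g\bk)$, then so does the frame $\bar g'$.
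\end{lemma}
\begin{proof}
Let $B$ be a model containing $M$, $g$ and $g'$. Choose $h\in V(\CO)$ whose residue $c$ is generic in $V(\bk)$ over $B$. As $\bar g\in\dcl(gh,c)$, Lemma \ref{L:lattice} puts $\Lambda'$ in the model $M\la gh\ra$. So there is an $M$-definable family of finite sets $\Psi(x)\sub V'(K)$ such that $\Psi(gh)$ meets the coset $\Lambda'$. Put
\[
\Sigma=\{\bar x':x\in ghV^1,\ x'\in\Psi(x)\cap\Lambda'\}\sub\Fr(\Lambda').
\]
By Lemma \ref{L:generic}, the elements of $\Sigma$ realise finitely many types over $Bc$. Using $\bar g'$ we may regard $\Sigma$ as a $Bc$-definable subset of $V'(\bk)$. An infinite such set realises infinitely many types, because one of its coordinate projections has infinitely many points in $\acl(Bc)$. Hence $\Sigma$ is finite.

Now $\Sigma$ is non-empty and definable over $M$, $\bar g$, $c$ and $\Lambda'$. So some frame of $\Lambda'$ lies in $\acl(M\bar g\bk)$, and then so do all its translates by $V'(\bk)$.
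\end{proof}

\subsection{The binding group}
Fix $e=(y,[g,w])$ and $\Lambda=gV(\CO)$.

\begin{definition}
For a parameter set $A$ containing $e$, let
\[
I(A)=\{h\in V(\bk):\bar gh\equiv_{A\bk}\bar g\},
\]
and put $I(e/M)=I(Me)$.
\end{definition}

Replacing $g$ by another basis of $\Lambda$ conjugates $I(A)$. Every $h\in I(A)$ fixes $w$, since $e$ has the same coordinates in the frames $\bar g$ and $\bar gh$.

\begin{lemma}\label{L:binding}
$I(A)$ is an $A\bar g$-definable subgroup of $V(\bk)$. There is an $A$-definable map from $\Fr(\Lambda)$ to a power of $\bk$ whose fibres are the sets $\bar gI(A)h$, for $h\in V(\bk)$.
\end{lemma}
\begin{proof}
For an $A$-definable $S\sub\Fr(\Lambda)\times\bk^j$ and a frame $f$, put $S(f)=\{(h,c):(fh,c)\in S\}$. Then $S(fh)=h^{-1}S(f)$, where $V(\bk)$ acts by left translation on the first coordinate. So $I(A)$ is the intersection of the stabilisers of all the sets $S(\bar g)$. By the chain condition, finitely many $S$ suffice. Send $f$ to the tuple of codes in $\bk$ of the corresponding sets $S(f)$.
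\end{proof}

\begin{proof}[Proof of Proposition \ref{P:inertia}(a)--(d) in settings (i) and (ii)]
Clause (a) is clear. In (b), $M$ contains a basis of the lattice of $e''$, so $\bar g''\in\dcl(M\bk)$ and $I(e/M)$ does not move it. In (c), Lemma \ref{L:frames} applied over $M\la y\ra$ gives $\bar g''\in\acl(My\bar g'\bk)$. So $\bar g''h\equiv_{Me\bar g'\bk}\bar g''$ for only finitely many $h$.

For (d), let $s=\dim V-\dim I(e/M)$. Let $\Omega=\bk^s$ in setting (i), and $\Omega=(0,1)^s\sub\bk^s$ in setting (ii). The image of the map in Lemma \ref{L:binding} has dimension $s$. Compose that map with a coordinate projection and, in setting (ii), with an $Me$-definable affine map. We obtain an $Me$-definable $u_e:\Fr(\Lambda)\to\bk^s$ whose image contains all of $\Omega$ outside a set of dimension less than $s$. This is a definable condition on $e$, so it holds for $u_{e_1}$ for all $e_1$ in some $M$-definable set $X_1$ with $e\in X_1\sub X$.

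Choose $(e_1,c)\in X_1\times\Omega$ with $\dpr(e_1,c/M)=\dpr(X_1)+s$. By sub-additivity $\dim(c/Me_1)=s$. So we can write $e_1=(y_1,[g_1,w_1])$ with $c=u_{e_1}(\bar g_1)$. The $My_1g_1$-definable set $\{w':(y_1,[g_1,w'])\in X\}$ embeds in $X$, so $\dim(w_1/My_1g_1)\le r_\bk(X)$. With Lemma \ref{L:real} this gives
\[
\dpr(X_1)+s\le\dpr(y_1,g_1,w_1/M)\le r_K(X)+\dim V+r_\bk(X).
\]
Since $\dpr(e/M)\le\dpr(X_1)$, clause (d) follows.
\end{proof}

\subsection{Changing the base}
To prove (e) we must add parameters without losing inertia.

\begin{lemma}\label{L:base}
Let $L\le I(A)$ be a definably connected definable subgroup.
\begin{enumerate}
\item $L\le I(A')$ if $A'=\acl(A)$, or if $A'$ is obtained from $A$ by adding elements of $\bk$ or the code of the orbit $\bar gL$.
\item Let $B$ be a model containing $A$ and $g$. Suppose that $z$ realises the restriction to $B$ of an $A$-invariant global type, and that $\acl(Bz)\cap\bk=\bk(B)$. Then $I(Az)=I(A)$.
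\end{enumerate}
\end{lemma}
\begin{proof}
(1) Elements of $\bk$ do not affect the definition. For $h\in L$, the frames $\bar gh$ and $\bar g$ have the same type over $A\bk$ and the same $L$-orbit. As $L$ is definable over $\bk$, they have the same type over $A\bk$ and the code of that orbit. If $a\in\acl(A)$, then $\tp(\bar g/A\bk)$ has finitely many extensions over $Aa\bk$. So $I(Aa)$ has finite index in $I(A)$, and contains $L$.

(2) Both groups have their codes in $\bk(B)$. So it suffices to show that every $h\in I(A)$ with entries in $\bk(B)$ lies in $I(Az)$. The frames $\bar gh$ and $\bar g$ lie in $B$ and have the same type over $A\bk(B)$. By invariance they have the same type over $A\bk(B)z$. Since $\dcl(Az\bar g)\cap\bk\sub\bk(B)$, we conclude by \eqref{E:stable}.
\end{proof}

An open ball has a global \emph{generic type}. In setting (i) it says that $x$ lies in the ball and in no proper sub-ball. In setting (ii) it says that $x$ lies in the ball, above all of its points in $\CK$. This type is invariant over the code of the ball. It is respected by affine bijections between open balls, which in setting (ii) must be increasing. A realisation over a model enlarges the value group, so by Fact \ref{F:models} it does not enlarge the residue field.

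\begin{lemma}\label{L:type}
There is a $\emptyset$-invariant global type $p$ on $V^1$ such that:
\begin{enumerate}
\item if $B$ is a model and $z\models p|B$, then $\acl(Bz)\cap\bk=\bk(B)$;
\item $p$ is preserved by $z\mapsto baza^{-1}$ for all $b\in V^1$ and $a\in V(\CO)$, provided that in setting (ii) the diagonal entries of $a$ are positive.
\end{enumerate}
\end{lemma}
\begin{proof}
List the matrix positions $(i,j)$ so that $j-i$ is non-decreasing. Let the entries $z_{ij}$ realise, each over the preceding ones, the generic type of $1+\m$ if $i=j$ and of $\m$ otherwise. Then (1) holds. The $(i,j)$ entry of $baza^{-1}$ is $b_{ii}a_{ii}a_{jj}^{-1}z_{ij}$ plus a linear combination of earlier entries of $z$. Over the earlier entries this is an affine bijection of the relevant ball, increasing in setting (ii). This gives (2).
\end{proof}

\subsection{The abelian case}
Write $\mathbb G_m$ for the multiplicative group in setting (i), and for the group of positive elements in setting (ii). A \emph{monomial} has integer exponents in setting (i), and exponents in the field of exponents of $T$ in setting (ii). Power functions are $\emptyset$-definable in $T$ \cite{Mil}, so monomials make sense in both $K$ and $\bk$. On units they commute with $\res$.

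\begin{lemma}\label{L:abelian}
Let $L\le V(\bk)$ be definable, definably connected and abelian. After conjugation in $V(\bk)$ we have $L=U\times S$, where $U$ is a unipotent algebraic group and $S$ is a group of diagonal matrices, isomorphic to some $\mathbb G_m^d(\bk)$ by a monomial map.
\end{lemma}
\begin{proof}
The Zariski closure of $L$ is connected and commutative. So it is a product $\mathbf U\times\mathbf S$ of a vector group and a torus, and we can conjugate $\mathbf S$ into the diagonal. In setting (i) we are done.

In setting (ii), put $U=L\cap\mathbf U$ and $S=L\cap\mathbf S$. Definable subgroups of $\mathbf U(\bk)$ are linear subspaces. By connectedness, the projection of $L$ to $\mathbf S$ lies in $\mathbb G_m^n(\bk)$, which is torsion-free. If $d=\dim S$, then $S$ projects isomorphically onto $\mathbb G_m^d(\bk)$ along some $d$ coordinates. The other coordinates are definable homomorphisms of these, hence monomials. In particular $\mathbb G_m^n(\bk)/S\cong\mathbb G_m^{n-d}(\bk)$.

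Let $U'$ be a linear complement of $U$ in the projection of $L$ to $\mathbf U$. Then $L$ induces an injective definable homomorphism $U'\to\mathbb G_m^n(\bk)/S$. A power bounded field defines no exponential, so $U'=0$. Hence $L=U\times S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:inertia}(e) in settings (i) and (ii)]
The definably connected component of $I(Me)$ is abelian. After changing $g$, it has the form $U\times S$ of Lemma \ref{L:abelian}. Let $L$ be $U$ or $S$, and $d=\dim L$. Accordingly, let $E=\mathbb G_a^d$ and $D=K/\CO$, or $E=\mathbb G_m^d$ and $D=\Gamma$. It suffices to show that $r_D(X)\ge d$.

\emph{Step 1: lifting $L$.} We find a real tuple $b$ with $L\le I(Meb)$, and an injective $M\la b\ra$-definable homomorphism $\phi:E(K)\to V(K)$, such that $\phi^{-1}(V(\CO))=E(\CO)$ and $\phi$ reduces to an isomorphism $E(\bk)\to L$.

For $L=S$, use the monomial map and no parameters. For $L=U$, write $U=\{\exp(\sum x_iN_i):x\in\bk^d\}$, where the $N_i$ are commuting, linearly independent, strictly upper triangular matrices. Let $k_0$ be the field generated by their entries, with transcendence basis $c_1,\dots,c_j$. Choose $b_i$ successively realising the generic types of the open balls $\res^{-1}(c_i)$, as in Lemma \ref{L:base}(2). Then $L\le I(Meb)$. By Hensel's lemma, $c_i\mapsto b_i$ extends to a field embedding $k_0\to\CO$ which is a section of $\res$. It lifts the $N_i$ to commuting matrices $\tilde N_i$ over $M\la b\ra$, and we put $\phi(x)=\exp(\sum x_i\tilde N_i)$. This matrix is integral exactly when its logarithm is, that is, when $x\in\CO^d$.

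\emph{Step 2: choosing a coset.} Put $\tilde L=\phi(E(K))$. Let $A$ consist of $\acl(Meb)$ and the code of $\bar gL$, so that $L\le I(A)$. Let $q$ be the image of the type $p$ of Lemma \ref{L:type} under $z\mapsto gz\tilde L$. An automorphism over $A$ sends $g$ to some $gha$, with $h\in V^1$ and $a\in\phi(E(\CO))$. Since
\[
ghaz\tilde L=g\,(haza^{-1})\tilde L,
\]
the type $q$ is $A$-invariant.

Let $z$ realise $p$ over a model containing $A$ and $g$. The coset $gz\tilde L$ has a real code $b'$, because it is definable in the underlying algebraically closed or o-minimal field. Put $M'=M\la y,b,b'\ra$. By Lemmas \ref{L:base} and \ref{L:type}(1),
\[
L\le I(M'e).
\]
The model $M'$ contains a point $g_0$ of the coset. Write $gz=g_0\phi(x)$ with $x\in E(K)$. Note that $gz$ has frame $\bar g$.

\emph{Step 3: the embedding.} As $L$ fixes $w$, the map
\[
\psi:D^d=E(K)/E(\CO)\to K^l\times\CT_V,\qquad x'E(\CO)\mapsto\big(y,[g_0\phi(x'),w]\big),
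\]
is well defined. It is injective and $M'w$-definable, and it sends $\xi=xE(\CO)$ to $e$. So it suffices to prove that $\dpr(\xi/M'w)=d$, for then $\psi^{-1}(X)$ has dp-rank $d$.

Let $\bar x_i$ be the class of $x_i$ modulo $\m$ in the additive case, and modulo $1+\m$ in the multiplicative case. The map $\bar x'\mapsto g_0\phi(x')V^1$ is $M'$-definable, injective and $E(\bk)$-equivariant. Since $L\le I(M'e)$, all translates of $\bar x$ by $E(\bk)$ have the same type over $M'\bk$. So no $\bar x_i$ is algebraic over $M'\bk$ and the other $\bar x_j$.

Now $\xi_i$ and $\bar x_i$ are interdefinable with the lattice and the frame of the matrix $\left(\begin{smallmatrix}1&x_i\\0&1\end{smallmatrix}\right)$, or of the $1\times1$ matrix $(x_i)$. By Lemma \ref{L:frames}, $\xi_i$ is not algebraic over $M'\bk$ and the other $\bar x_j$ either. In particular, it is not algebraic over $M'w$ and the other $\xi_j$. Fact \ref{F:HHP}(4) gives $\dpr(\xi/M'w)=d$.
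\end{proof}

\section{The main theorem}\label{S:main}

\textbf{Now $\CK$ is as in any of the settings (i), (ii), (iii).}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (1), and choose the sets $X_D$ of Lemma \ref{L:product} with $\dpr(X_D)=r_D(G)$. Their product in $G$ has dp-rank $r(G)=\dpr(G)$ and witnesses (2). Clause (2) implies (3) because the distinguished sorts embed in the geometric sorts.

Assume (3), and let $n=\dpr(G)$. By Lemma \ref{L:product} it suffices to show that $n\le r(G)$. Let $X\sub G$ have dp-rank $n$ and be in finite-to-finite correspondence with a subset of $K^l\times\CT_V$, all over a model $M_0$. Put $m=\dim V+1$.

Choose $a=(a_0,\dots,a_m)\in X^{m+1}$ with $\dpr(a/M_0)=(m+1)n$, and let $f=a_0a_1\cdots a_m\in G$. By sub-additivity and Fact \ref{F:HHP}(5), there is a model $M\supseteq M_0f$ with $\dpr(a/M)\ge mn$. Each $a_i$ is definable over $M$ and the other $a_j$. For the same reasons, for each $1\le i\le m$ there is a model
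\[
M_i\supseteq M\cup\{a_j:j\ne0,i\}\quad\text{with}\quad\dpr(a/M_i)\ge mn-(m-1)n=n.
\]

Let $e_j=(y_j,[g_j,w_j])$ correspond to $a_j$, and let $e=(e_0,\dots,e_m)$. Using the basis $(g_0,\dots,g_m)$ throughout, consider the subgroups
\[
R=I(e/M),\qquad R_i=I(e/M_i)\quad(1\le i\le m)
\]
of $V(\kappa)^{m+1}$. Let $\pi$ be the projection to the coordinate with index $0$. Clauses (a)--(c) of Proposition \ref{P:inertia} give the following.
\begin{itemize}
\item $R_i\le R$, and the elements of $R_i$ are trivial outside the coordinates $0$ and $i$.
\item $N=R\cap(V\times\{1\}^m)$ is finite, since $e_0\in\acl(Me_1\dots e_m)$.
\item $R_i\cap\ker\pi$ is finite, since $e_1,\dots,e_m\in\acl(M_ie_0)$.
\end{itemize}

Let $Z_i$ be the identity component of the Zariski closure of $R_i$. For $i\ne j$, the commutator of an element of $R_i$ with an element of $R_j$ lies in $N$. So the commutator map sends the connected variety $Z_i\times Z_j$ into a finite set, and $Z_i$ commutes with $Z_j$.

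The groups $H_i=\pi(Z_i)$ are thus pairwise commuting connected algebraic subgroups of $V$. Since $m>\dim V$, the chain
\[
1\le H_1\le H_1H_2\le\dots\le H_1\cdots H_m
\]
is not strictly increasing. So some $H_i$ is contained in $H_1\cdots H_{i-1}$, and this $H_i$ is abelian. Commutators of elements of $R_i\cap Z_i$ then lie in the finite set $R_i\cap\ker\pi$. By density and connectedness again, $Z_i$ is abelian. Hence $R_i$ is abelian-by-finite.

The tuple $e$ is interalgebraic with $a_0$ over $M_i$. So it lies in an $M_i$-definable geometric set $Y$ which is in finite-to-finite correspondence with a subset of $G$. By clauses (d) and (e) of Proposition \ref{P:inertia}, and Fact \ref{F:HHP}(3),
\[
n\le\dpr(e/M_i)\le r_K(Y)+r_\bk(Y)+\dim R_i\le r(Y)\le r(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:pure}]
After naming constants, $\mathrm{ACVF}$ \cite{HHM}, $\mathrm{RCVF}$ \cite{Mel} and the theory of a finite extension of $\Qq_p$ \cite{HMR} eliminate imaginaries in the geometric sorts. So $G$ is a finite union of definable sets, each in definable bijection with a geometric set. One of them has full dp-rank, and Theorem \ref{T:main} applies.
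\end{proof}

\section{A $T$-convex example}\label{S:example}

The group of Theorem \ref{T:example} will be an extension of $\Gamma$ by $K/\CO$ with no definable section over any interval. We first build the underlying o-minimal structure.

\subsection{A cocycle which does not split}
Let $\Ran$ be the real field with convergent generalized power series. It is o-minimal and polynomially bounded, with field of exponents $\Rr$ \cite{vdDS}. Fix algebraically independent real numbers $2>\rho_1>\rho_2>\cdots$ with limit $1$, and put
\[
f(x)=\sum_{i\ge1}2^{-i}x^{\rho_i}.
\]
This function is analytic on $(0,\infty)$. Its restriction to $[1,\infty)$ is definable in $\Ran$, since $x^{-\rho_1}f(x)$ is a convergent series in $1/x$ with well-ordered support. Define $F$ on $(0,\infty)$ by $F(x)=f(x)$ for $x>1$ and $F(1/x)=-F(x)$ for all $x$. Then $|F(x)|\le\max(x,1/x)^2$. Put
\[
\Phi(x,x')=F(xx')-F(x)-F(x'),\qquad\mathcal R=(\Rr,<,+,\cdot,\Phi).
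\]
As a reduct of $\Ran$, the structure $\mathcal R$ is o-minimal and polynomially bounded.

Let $\mathcal H\succ\Ran$ be the field of germs at $+\infty$ of definable functions, and let $t$ be the germ of the identity. Write $a\sim b$ if $a/b-1$ is infinitesimal. Every non-zero germ is $\sim\lambda t^\gamma$ for some real $\lambda$ and $\gamma$, so the natural valuation of $\mathcal H$ has value group $\Rr$ and residue field $\Rr$. With $\theta=x\,d/dx$, put
\[
z_{\lambda,\gamma,l}=(\theta^lf)(\lambda t^\gamma)=\sum_{i\ge1}2^{-i}\rho_i^l\lambda^{\rho_i}t^{\gamma\rho_i}\qquad(\lambda,\gamma\in\Rr^{>0},\ l=0,1,2,\dots).
\]

\begin{lemma}\label{L:series}
Let $z=(z_1,\dots,z_J)$, where $z_j=z_{\lambda_j,\gamma_j,l_j}$ for distinct triples $(\lambda_j,\gamma_j,l_j)$. For every non-zero polynomial $Q$ over $\Rr[t^\Rr]$ and every $\delta\in\Rr^J$, we have $Q(z)\ne0$ and $Q(z+\delta)\sim Q(z)$.
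\end{lemma}
\begin{proof}
Let $\mathbb E$ be the field generated by the $\gamma_j$, the exponents of $t$ in $Q$, and $\rho_1,\dots,\rho_{i_0}$. If $i_0$ is large enough, then the $\rho_i$ with $i>i_0$ are algebraically independent over $\mathbb E$, and
\begin{equation}\label{E:small}
(\rho_{i_0}-1)\cdot\deg Q\cdot\max_j\gamma_j<\min_j\gamma_j.
\end{equation}
Translating the variables, we absorb the first $i_0$ terms of each $z_j$ into $Q$. This preserves $\deg Q$ and keeps its exponents in $\mathbb E$. So we may assume that the sums defining the $z_j$ run over $i>i_0$.

Give the monomial $t^eZ^\alpha$ the weight $e+\sum\alpha_j\gamma_j$, and let $W$ be the largest weight occurring in $Q$. The difference $Q(z+\delta)-Q(z)$ is a real linear combination of terms $t^ez^\beta$ of weight at most $W-\min\gamma_j$. As $z_j=O(t^{\gamma_j\rho_{i_0}})$, inequality \eqref{E:small} shows that this difference is $o(t^W)$.

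The germ $Q(z)$ is an absolutely convergent series in powers of $t$, with reverse well-ordered support. If this series is non-zero, then $Q(z)$ is asymptotic to its leading term. So it remains to find a non-zero term of exponent at least $W$.

Fix $e$ such that $Q$ contains a monomial $t^eZ^\alpha$ of weight $W$. Among these monomials take those of largest degree $d$, and write their sum, with coefficients, as $t^eQ_0(Z)$. Let $Z_{j_1}\cdots Z_{j_d}$ occur in $Q_0$. For distinct $i_1,\dots,i_d>i_0$, consider the exponent
\[
e+\gamma_{j_1}\rho_{i_1}+\dots+\gamma_{j_d}\rho_{i_d}\ \ge\ W.
\]
By independence over $\mathbb E$, a monomial of $Q$ contributing to this exponent has the form $t^eZ^\alpha$, has weight $W$, and has degree at least $d$. So it belongs to $t^eQ_0$, and each of its factors supplies exactly one of the indices $i_k$. The coefficient of this exponent is therefore $B(a_1(i_1),\dots,a_d(i_d))$. Here $B$ is $d!$ times the symmetric multilinear form of $Q_0$, and $a_k(i)\in\Rr^J$ has $j$-th entry $2^{-i}\rho_i^{l_j}\lambda_j^{\rho_i}$ if $\gamma_j=\gamma_{j_k}$, and $0$ otherwise.

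For distinct pairs $(\lambda,l)$, the entire functions $\rho\mapsto\rho^l\lambda^\rho$ are linearly independent, and the $\rho_i$ converge. So as $i$ runs through any infinite set, the vectors $a_k(i)$ span the coordinate subspace given by $\{j:\gamma_j=\gamma_{j_k}\}$. The form $B$ is non-zero on the product of these $d$ subspaces, by the choice of $j_1,\dots,j_d$. Letting $i_1,\dots,i_d$ run through disjoint infinite sets, we find a non-zero coefficient.
\end{proof}

\begin{proposition}\label{P:undefinable}
The function $F$ is not definable in $\mathcal R$, even with parameters.
\end{proposition}
\begin{proof}
Let $L\sub\mathcal H$ be the field generated by $\Rr$, $t^\Rr$ and all the $z_{\lambda,\gamma,l}$. By Lemma \ref{L:series}, there is a valued field automorphism $\sigma$ of $L$ over $\Rr(t^\Rr)$ with
\[
\sigma(z_{\lambda,\gamma,0})=z_{\lambda,\gamma,0}+\gamma,\qquad\sigma(z_{\lambda,\gamma,l})=z_{\lambda,\gamma,l}\quad(l\ge1).
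\]
A power bounded $T$-convex field has a spherically complete immediate elementary extension \cite[Corollary 1.12]{Kap}. Let $\mathbb K$ be such an extension of $\mathcal H$. It is a maximal immediate extension of $L$. These are unique up to isomorphism in residue characteristic $0$ \cite{Kaplansky}, so $\sigma$ extends to a valued field automorphism of $\mathbb K$. The extension is continuous, and it preserves the order because $\mathbb K$ is real closed.

Write a positive $x\in\mathbb K$ as $\lambda t^\gamma(1+\eta)$, with $\lambda,\gamma$ real and $\eta$ infinitesimal. Then $\sigma x=\lambda t^\gamma(1+\sigma\eta)$. We claim that
\begin{equation}\label{E:twist}
\sigma(F(x))=F(\sigma x)+\gamma.
\end{equation}
Suppose that $\gamma>0$. Taylor's formula gives
\[
F(x)=\sum_{l\ge0}\frac{\big(\theta(\theta-1)\cdots(\theta-l+1)f\big)(\lambda t^\gamma)}{l!}\,\eta^l .
\]
Indeed, by transfer from $\Ran$, the remainder after $l$ terms is bounded by a real multiple of $t^{2\gamma}|\eta|^l$. This tends to $0$ because the value group is archimedean. The constant term of the series is $z_{\lambda,\gamma,0}$. The other coefficients are rational combinations of the $z_{\lambda,\gamma,l}$ with $l\ge1$, so $\sigma$ fixes them. This proves \eqref{E:twist} for $\gamma>0$. The case $\gamma<0$ follows from $F(1/x)=-F(x)$. If $\gamma=0$, then $F(x)$ is a power series in $\eta$ whose real coefficients depend only on $\lambda$ and the sign of $\eta$, and \eqref{E:twist} holds again.

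The exponent $\gamma$ is additive under multiplication, so \eqref{E:twist} shows that $\sigma$ commutes with $\Phi$. Thus $\sigma$ preserves every relation on $\mathbb K$ defined over $\Rr$ in the language of $\mathcal R$. But it does not commute with $F$.
\end{proof}

\subsection{The group}
Define an abelian group law on pairs $(x,y)$ with $x>0$ by
\[
(x,y)*(x',y')=(xx',\ y+y'+\Phi(x,x')).
\]
The map $(x,y)\mapsto(x,y-F(x))$ is an isomorphism onto the direct product of the multiplicative and additive groups.

\begin{remark}
In $\mathcal R$, this torsion-free abelian group is not a direct sum of one-dimensional definable subgroups. Otherwise one summand would be the graph of $F+\ell$, for a homomorphism $\ell:\Rr^{>0}\to\Rr$ definable in $\Ran$. Polynomial boundedness forces $\ell=0$, contradicting Proposition \ref{P:undefinable}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:example}]
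Let $T=\mathrm{Th}(\mathcal R)$ and $T^*=\mathrm{Th}(\Ran)$. Let $\CK^*$ be a sufficiently saturated $T^*$-convex valued field, and let $\CK$ be its $T$-convex reduct. As $F$ maps positive units into $\CO$, the pairs $(x,y)$ with $v(x)=0$ and $y\in\CO$ form a subgroup of $(K^{>0}\times K,*)$. Let $G$ be the quotient. It is interpretable in $\CK$. In $\CK^*$ it is definably isomorphic to $\Gamma\times K/\CO$, by $(x,y)\mapsto(v(x),y-F(x)+\CO)$.

\emph{In $\CK$, $\dpr(G)=2$.} The upper bound is clear. Fix $a$ with $v(a)<0$. Two representatives of an element of $G$ with $|v(x)|\le|v(a)|$ have second coordinates which differ by an element of $a^2\CO$, by the bound on $F$. So $(x,y)\mapsto(v(x),y+a^2\CO)$ induces a $\CK$-definable map from a subset of $G$ onto $[v(a),-v(a)]\times K/a^2\CO$, which has dp-rank $2$.

\emph{In $\CK$, $r(G)=1$.} In $\CK^*$, Lemma \ref{L:product} gives $r_K(G)=r_\bk(G)=0$ and $r_{K/\CO}(G)=1$. These ranks cannot increase in a reduct, and $r(G)\ge1$ because $G$ is infinite. So it suffices to prove that $r_\Gamma(G)=0$ in $\CK$.

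Suppose that $S\sub G$ is infinite and almost strongly internal to $\Gamma$ in $\CK$. In $\CK^*$, its projection to $K/\CO$ is almost strongly internal to $\Gamma$ \cite[Lemma 4.3]{HHP}, and so is finite by foreignness. Hence its projection to $\Gamma$ contains an interval $J$. By Skolem functions, there is a $\CK$-definable function $H$ such that $(x,H(x))$ represents an element of $S$ whenever $x>0$ and $v(x)\in J$.

Let $M\prec\CK^*$ be a model over which all this is defined, and choose $x>0$ with $v(x)\in J\setminus\Gamma(M)$. Then $H(x)-F(x)\in c+\CO$ for some $c\in M$. By Fact \ref{F:models} the residue field of $M\la x\ra$ is that of $M$, so we can arrange that
\[
H(x)-F(x)\in c+\m.
\]
Let $\lambda$ be a positive unit. The elements $x$ and $\lambda x$ realise the same cut in $M$. In both $M\la x\ra$ and $M\la\lambda x\ra$ the valuation ring is the convex hull of $\CO(M)$, since the residue field does not grow. By quantifier elimination \cite{vdDL}, $x$ and $\lambda x$ have the same type over $M$ in $\CK^*$. Hence also $H(\lambda x)-F(\lambda x)\in c+\m$, and
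\[
F(\lambda)=F(\lambda x)-F(x)-\Phi(\lambda,x)\equiv H(\lambda x)-H(x)-\Phi(\lambda,x)\pmod{\m}.
\]

The residue field is a model of $T^*$, whose reduct is its structure as a model of $T$, and $\res F(\lambda)=F(\res\lambda)$ whenever $\res\lambda\ne1$ \cite{vdDL}. So the last display defines the function $F$ on $\bk^{>0}$ in $\CK$. Every $\CK$-definable subset of a power of $\bk$ is definable in $\bk$ as a model of $T$ \cite[Theorem A]{vdD}. Thus some formula in the language of $\mathcal R$ defines $F$ in $\bk$, for some value of its parameters. This statement transfers from $\bk\models T^*$ to $\Ran$, contradicting Proposition \ref{P:undefinable}.
\end{proof}

Theorem \ref{T:main} characterises the groups for which $\nu(G)$ has full rank. It does not identify the expansions in which every interpretable group has this property. The example suggests the following, which we leave open.

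\begin{question}
Let $T$ be power bounded, and suppose that every torsion-free abelian group definable in a model of $T$ is definably a product of copies of the additive and multiplicative groups. Does $\dpr(\nu(G))=\dpr(G)$ hold for all groups interpretable in $T$-convex fields? In particular, does it hold for $T=\mathrm{Th}(\Rr_{\mathrm{an}})$?
\end{question}

\end{document}
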